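# The Complexity of Geometric Model Checking in Curved Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geometric model checking evaluates the spatial logic SLCS on a polyhedron that comes with a triangulation. We determine its cost when the space is given by polynomial inequalities instead. Model checking is then EXPSPACE-complete, and simplicial bisimilarity is 2EXPTIME-complete. Both lower bounds hold for compact models defined by quadratic polynomials. In dimension $n$, deciding whether two points are bisimilar requires time $2^{2^{\Omega(n)}}$, with no complexity-theoretic assumption. Cylindrical algebraic decomposition is therefore optimal for this decision problem, up to the constant in the top exponent. Both problems become exponentially easier for linear inequalities, and also for the weak fragment of the logic used in model minimisation.

## 1. Introduction and Related Work

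Spatial model checking asks which points of a space satisfy a formula. In the logic SLCS [CLLM16], formulas speak about closure and about reachability along paths. Bezhanishvili, Ciancia, Gabelaia, Grilletti, Latella and Massink [BCG+22] carried the method from graphs and images to continuous space. Their models are triangulated polyhedra. They showed that the cells form a finite Kripke model on which formulas can be checked efficiently, and that two points satisfy the same formulas exactly when they are *simplicially bisimilar*. They proposed bisimilarity as a means of reducing models, and left the scaling of the method with dimension for further study.

Continuous space often arrives without a triangulation. Curved solids, configuration spaces of mechanisms and state spaces of hybrid systems are usually given by polynomial inequalities. Such *semi-algebraic* sets can be triangulated by cylindrical algebraic decomposition [Col75, SS83], in time doubly exponential in the dimension. But an algorithm that answers yes or no need not build a decomposition. Emptiness and connectivity, for instance, are decidable in polynomial space [Can88]. So one may hope that SLCS, which has no quantifiers over points, is just as cheap.

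We show that it is not, and we determine the complexity of both problems arising from [BCG+22]. In the table, $\mathrm{SLCS}_\eta$ is the weak fragment introduced for minimisation in [BBC+24b].

| Logic and input | Model checking | Logical equivalence of two points |
|---|---|---|
| SLCS, polynomial inequalities | EXPSPACE-complete | 2EXPTIME-complete |
| SLCS, linear inequalities | in PSPACE | in EXPTIME |
| $\mathrm{SLCS}_\eta$, polynomial inequalities | in PSPACE | in EXPTIME |

By the hierarchy theorems, the gaps between the first row and the others are strict.

The lower bounds start from the observation that closure can compute a projection. If a cylinder is pinched at one end, the closure of a set in the cylinder meets that end in the image of the set. Alternating projections with intersections, we define a grid with doubly exponentially many points in a space of linear dimension.

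For model checking, it then suffices to lay out a graph on this grid. Bisimilarity is harder, because it takes *all* formulas into account. These include formulas that walk back into the cylinders used to build the grid, and such formulas could separate points that ought to be equivalent. The main work is to build the grid so that this cannot happen.

Our contributions are the following:

- Simplicial bisimilarity on semi-algebraic models is 2EXPTIME-complete and requires time $2^{2^{\Omega(n)}}$ in dimension $n$ (Theorem 7.1).
- SLCS model checking is EXPSPACE-complete, even for formulas with a single reachability operator (Theorem 6.1).
- Both problems drop by an exponential if either curvature or the closure operator is given up (Proposition 4.2).

**Further related work.** Later work on polyhedral semantics concerns minimisation [BBC+24b], axiomatisation [BBC+24a, GF26] and dynamics [BBC+26]. Path logics on semi-algebraic sets were studied for constraint databases by Benedikt, Grohe, Libkin and Segoufin [BGLS03], who obtained polynomial data complexity through cell decompositions. Our upper bounds are in that spirit and rest on known algorithms. Connectivity of semi-algebraic sets is PSPACE-complete [Rei79, Can88].

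Davenport and Heintz [DH88] proved that real quantifier elimination is doubly exponential. Their bound concerns the size of the output, and their input has many quantifier alternations. The decision problem for the reals lies in EXPSPACE [BKR86, Ren92], so it is strictly easier than bisimilarity unless EXPSPACE = 2EXPTIME. We know of no earlier 2EXPTIME-complete topological problem on semi-algebraic sets given without quantifiers. See [Bas14] for a survey of the area.

We borrow two ideas. Squaring the size of a definable set at constant cost goes back to Fischer and Rabin [FR74] and is the basis of [DH88]. The parity gadget of Section 7 is a variant of the gadgets of Cai, Fürer and Immerman [CFI92] and of Grohe's one-way switches [Gro99]. For comparison, bisimilarity is P-complete on explicit transition systems [BGS92] and EXPTIME-hard on succinct ones [LS00].

**Outline.** Section 2 recalls the geometry we need. Section 3 defines the models and a criterion for logical equivalence. Section 4 gives the upper bounds. Section 5 presents the main construction, which Sections 6 and 7 apply to model checking and to bisimilarity. Section 8 concludes. The proofs are in Appendix A.

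## 2. Background

A *description* of a set $S\subseteq\mathbb R^n$ is a Boolean combination of conditions $f>0$ and $f=0$ that defines $S$. Here $f$ is an integer polynomial, written as a sum of monomials, with coefficients in binary and exponents in unary. We write $L$ for the length of the input and assume $L\ge n\ge2$.

We write $\overline S$ for the closure of $S$, and *component* always means connected component. The following facts are standard [BCR98].

- A first-order formula over the reals is equivalent to a quantifier-free one (Tarski–Seidenberg).
- A semi-algebraic set has finitely many components. They are semi-algebraic and path-connected.
- If $S$ is semi-algebraic and $x\in\overline S$, there is a path $\pi$ with $\pi(0)=x$ and $\pi((0,1])\subseteq S$ (curve selection).

The next two facts are used only for upper bounds.

**Fact 2.1** ([SS83]; [BPR06, Theorem 5.43 and Chapter 11]). *Given descriptions of a compact set $P\subseteq\mathbb R^n$ and of subsets $S_1,\dots,S_m$, one can compute in time $L^{2^{O(n)}}$ a simplicial complex $K$ and sets $K_1,\dots,K_m$ of its open simplexes, such that some homeomorphism $|K|\to P$ carries each $\bigcup K_i$ onto $S_i$.*

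**Fact 2.2** ([Ren92, HRS94]). *Given a description of $S\subseteq\mathbb R^n$, one can decide whether $S$ is empty, and compute descriptions of $\overline S$ and of all components of $S$. This takes work space $(n\log L)^{O(1)}$, and the output has length $L^{n^{O(1)}}$.*

The sources of Fact 2.2 bound parallel time, which bounds work space by [Bor77].

## 3. Interpreting SLCS on Semi-algebraic Sets

**Definition 3.1 (Model).** A *semi-algebraic model* consists of a compact semi-algebraic set $P\subseteq\mathbb R^n$ and finitely many semi-algebraic subsets $V(p)\subseteq P$, called *labels*. It is given by descriptions of these sets, and $n$ is its *dimension*. It is *quadratic* if all the polynomials have degree at most 2, and *linear* if they have degree at most 1.

**Definition 3.2 (Syntax and semantics).** Formulas are generated by
$$\phi::=\top\mid p\mid\neg\phi\mid\phi\wedge\phi\mid\Box\phi\mid\gamma(\phi,\phi).$$
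A formula $\phi$ *defines* a set $[\![\phi]\!]\subseteq P$. The atom $p$ defines $V(p)$, the Boolean connectives are set operations, and $\Box$ is interior in $P$. Thus $\Diamond=\neg\Box\neg$ is closure. A point $x$ satisfies $\gamma(\phi,\psi)$ if some path $\pi:[0,1]\to P$ has $\pi(0)=x$, $\pi((0,1))\subseteq[\![\phi]\!]$ and $\pi(1)\in[\![\psi]\!]$.

The fragment $\mathrm{SLCS}_\eta$ has only atoms, Boolean connectives and the operator $\eta(\phi,\psi)=\phi\wedge\gamma(\phi,\psi)$. For sets $S$ and $T$, let $\eta(S,T)$ be the union of those components of $S$ whose closure meets $T$.

**Lemma 3.3.** *Every formula defines a semi-algebraic set, and*
$$[\![\gamma(\phi,\psi)]\!]=\overline{\eta([\![\phi]\!],[\![\psi]\!])},\qquad [\![\eta(\phi,\psi)]\!]=\eta([\![\phi]\!],[\![\psi]\!]).$$

Write $x\equiv y$ if $x$ and $y$ satisfy the same SLCS formulas. By Fact 2.1, every model is homeomorphic to a polyhedral one. So $\equiv$ is simplicial bisimilarity, by [BCG+22, Section 6].

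**Definition 3.4 (Decision problems).** *Model checking* asks whether a given rational point of a given model satisfies a given formula. *Bisimilarity* asks whether $x\equiv y$ for two given rational points of a given model.

The set of atoms is part of the input. Our upper bounds allow shared subformulas, and our lower bounds hold for formulas written out in full. Compactness can be tested in polynomial space [Ren92], so it does not matter whether it is promised.

To prove that two points are equivalent, we use partitions. All partitions below are finite, and their parts, called *blocks*, are semi-algebraic. Blocks need not be connected.

**Definition 3.5 (Stability).** Let $\mathcal P$ and $\mathcal Q$ be partitions of compact spaces $X$ and $W$. A continuous map $g:X\to W$ is *compatible* with them if, whenever $Q\in\mathcal Q$ meets $g(\overline B)$ for some $B\in\mathcal P$, the following hold:

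- **(F)** $Q\subseteq g(\overline B)$;
- **(C)** $Q$ meets $g(\overline C)$ for every component $C$ of $B$.

The partition $\mathcal P$ is *stable* if the identity is compatible with $\mathcal P$ and $\mathcal P$.

Products and disjoint unions of stable partitions are stable.

**Lemma 3.6.** *Let $\mathcal P$ be a partition of a model in which every label is a union of blocks.*

1. *Suppose that $\eta(B,B')$ and $\eta(B\cup B',B')$ are unions of blocks for all blocks $B,B'$. Then every $\mathrm{SLCS}_\eta$ formula defines a union of blocks.*
2. *If, in addition, the closure of every block is a union of blocks, then the same holds for every SLCS formula.*
3. *A stable partition satisfies both hypotheses. Hence points in one of its blocks are bisimilar.*

Our models are built by attaching cylinders. Let $W$ and $X$ be compact. Attach $X\times[0,1]$ to the *base* $W$ at one or both ends, along continuous maps $X\to W$. Let $J$ be $[0,1]$ without the attached ends. By compactness, for every $S\subseteq X$,
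$$\overline{S\times J}=(\overline S\times J)\ \cup\ \bigcup_g g(\overline S),\tag{1}$$
where $g$ ranges over the attaching maps.

**Lemma 3.7.** *Attach finitely many cylinders $X_i\times[0,1]$ to $W$. Suppose that $W$ and the $X_i$ have stable partitions $\mathcal Q$ and $\mathcal P_i$, with which all attaching maps are compatible. Then $\mathcal Q$ together with the sets $B\times J_i$, for $B\in\mathcal P_i$, is a stable partition of the resulting space.*

## 4. Upper Bounds

**Theorem 4.1.** *Model checking is in EXPSPACE. Bisimilarity is decidable in time $L^{2^{O(n)}}$, and so is in 2EXPTIME.*

For model checking, we compute a description of each subformula from those of its arguments. For bisimilarity, we triangulate and then refine a partition of the cells, in the manner of [GV90], until Lemma 3.6 applies.

A coarser decomposition is enough in two cases. In a linear model, the closure of a sign cell is a union of sign cells. In $\mathrm{SLCS}_\eta$, no formula ever cuts a connected set on which all labels are constant.

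**Proposition 4.2.** *Model checking is in PSPACE, and logical equivalence of two points is in EXPTIME, in each of the following cases: SLCS on linear models, and $\mathrm{SLCS}_\eta$ on arbitrary semi-algebraic models.*

## 5. Large Graphs in Small Models

We first define our models as topological spaces. Lemma 5.5 supplies coordinates in which all the sets and maps involved are semi-algebraic.

### 5.1. A tower of cylinders

Fix integers $k,\beta\ge1$. For $0\le j\le k$, put
$$N_j=2^{2^j},\qquad N=N_k,\qquad A_j=\{0,\dots,N_j-1\}^2.$$
The map $(p,p')\mapsto p+N_jp'$ is a bijection $A_j\times A_j\to A_{j+1}$. Each grid point will carry four signs, so let $\Theta=\{\pm1\}^4$ and $G_j=A_j\times\Theta$. We place $G_j$ in the box
$$O_j=[-R_j,R_j]^2\times[-1,1]^4,\qquad\text{where } R=\beta(N+1),\quad R_j=R+\beta+(k-j)N.$$

Let $\kappa_s$ be the nearest-point projection of the plane onto $[-s,s]^2$. For $j<k$, define $\ell_j:O_j\times O_j\to O_{j+1}$ by
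$$\ell_j\big((p,\theta),(p',\theta')\big)=\big(\kappa_{R_{j+1}}(p+N_jp'),\ \theta\theta'\big),$$
where $\theta\theta'$ is the coordinatewise product. Then $\ell_j(G_j\times G_j)=G_{j+1}$. Since $R_j-R_{j+1}=N\ge N_j^2$, we also have
$$\ell_j(\{g\}\times O_j)=\ell_j(O_j\times\{g\})=O_{j+1}\quad\text{for all }g\in G_j.\tag{2}$$

**Definition 5.1 (Tower).** Fix a compact set $D_0\subseteq O_0$, called the *seed*. We define models $X_j$ and maps $\rho_j:X_j\to O_j$.

- $X_0$ is $O_0$, with one label $\mathsf{seed}=D_0$. The map $\rho_0$ is the identity.
- $X_j^+$ is obtained by attaching $X_j\times[0,1]$ to $O_j$ at $0$, along $\rho_j$. A new label $\mathsf{cyl}_j$ holds off the base. The map $\rho_j^+:X_j^+\to O_j$ is the identity on the base.
- $X_{j+1}$ is obtained by attaching two copies of $(X_j^+\times O_j)\times[0,1]$ to $O_j\times O_j$ at $0$. The attaching maps send $(x,o)$ to $(\rho_j^+(x),o)$ and to $(o,\rho_j^+(x))$ respectively. New labels $\mathsf{left}_j$ and $\mathsf{right}_j$ hold on the two copies, off the base. The map $\rho_{j+1}$ is $\ell_j$ on the base.

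The maps $\rho_j^+$ and $\rho_{j+1}$ are constant along the segments of the new cylinders. At each step the old labels are *lifted*: they are false on the new base, and they hold at a cylinder point exactly when they hold at its coordinate in the previous model.

Put $D_{j+1}=\ell_j(D_j\times D_j)$. The *marked set* $M_j\subseteq X_j$ is given by $M_0=D_0$ and $M_{j+1}=D_j\times D_j$, the latter lying in the base of $X_{j+1}$. Thus $\rho_j(M_j)=D_j$.

**Lemma 5.2.** *The set $M_j$ is defined in $X_j$ by a formula $\mu_j$ without $\gamma$. If every $D_i$ is the closure of its interior in $O_i$, then $\mu_j$ can be chosen with $O(j+1)$ symbols.*

The reason is that closure leaves the *rows* $D_j\times O_j$ at the foot of the left cylinder and the *columns* $O_j\times D_j$ at the foot of the right one. These meet in $M_{j+1}$.

We use two seeds. The *finite seed* is $G_0$, for which $D_j=G_j$. The *thick seed* is $(A_0+[-\varepsilon,\varepsilon]^2)\times[-1,1]^4$, with $\varepsilon=1/(2\beta N)$.

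The next lemma is the key to the bisimilarity bound. It says that the tower singles out nothing in $O_k$ except $G_k$. It also says that distinctions between the signs over one grid point do not spread through the tower to other grid points.

**Lemma 5.3.** *Use the finite seed. For each $p\in A_k$, choose any partition $\Pi_p$ of $\Theta$. Then $X_k$ has a stable partition in which every label is a union of blocks, and whose blocks are of two kinds:*

- *the finite sets $M_k\cap\rho_k^{-1}(\{p\}\times E)$, for $p\in A_k$ and $E\in\Pi_p$;*
- *wide blocks, meaning that $\rho_k(\overline C)=O_k$ for each of their components $C$.*

### 5.2. Graphs over the grid

**Definition 5.4 (Diagram).** A *diagram* consists of finite sets of *places*, *hubs* and *legs*, with a distinguished place $a_*$. Each leg $e$ joins a hub $r(e)$ to a place $a(e)$, and every hub has a leg. A leg carries two pieces of data:

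- a map $\alpha_e(p)=(m_1p_1+\delta_1,\ m_2p_2+\delta_2)$, with integers $1\le m_i\le\beta$ and $|\delta_i|\le\beta$;
- a product $\chi_e(\theta)$ of a non-empty subset of the coordinates $\theta_1,\dots,\theta_4$.

Let $W=[-R,R]^2\times[-1,1]$, and define $f_e:O_k\to W$ by $f_e(p,\theta)=(\kappa_R(\alpha_e(p)),\chi_e(\theta))$. This map is onto, because $R_k=R+\beta$. The truncation $\kappa_R$ has no effect when $p\in[-1,N]^2$.

The *model $Z$ of the diagram* has as its base a copy $W_a$ of $W$ for each place $a$, and a copy of $X_k$ for each hub. For each leg $e$ we attach $X_k\times[0,1]$. At $0$ it is attached to $W_{a(e)}$ along $f_e\circ\rho_k$. At $1$ it is attached to the hub $r(e)$ along the identity.

Each place, each hub and each open leg $X_k\times(0,1)$ is a label, denoted by its own name. The labels of $X_k$ are lifted to the hubs and open legs. We also allow *point labels*, each of which holds at a single point $(z,\pm1)\in W_a$ with $z\in\mathbb Z^2$. Finally, let $x^\pm$ be the two points $((0,0),\pm1)$ of $W_{a_*}$.

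**Lemma 5.5.** *Fix a diagram and one of the two seeds. Given $k$ in unary and a list of point labels, one can compute in polynomial time a quadratic model that is homeomorphic to $Z$, with labels preserved. Its dimension lies between $k$ and $O(k)$, and $x^\pm$ correspond to integer points with bounded coordinates.*

## 6. Hardness of Model Checking

**Theorem 6.1.** *SLCS model checking on semi-algebraic models is EXPSPACE-complete. It remains so for quadratic models and formulas with one occurrence of $\gamma$. There is $c>0$ such that no algorithm solves it in space $O(2^{cn})$, even on such inputs of length polynomial in $n$.*

A Turing tape with exponentially many cells can be stored as two integers below $N$, one for each side of the head. Each move is then a pair of affine maps on the grid. The marked part of $Z$ becomes the configuration graph, and a single $\gamma$ searches it. The thick seed keeps the formula short.

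## 7. Simplicial Bisimilarity

**Theorem 7.1.** *Bisimilarity on semi-algebraic models is 2EXPTIME-complete, and it remains so for quadratic models. There is $c>0$ such that no algorithm solves it in time $O(2^{2^{cn}})$, even on quadratic inputs of length polynomial in $n$.*

On such inputs, Theorem 4.1 gives the matching upper bound $2^{2^{O(n)}}$.

The reduction passes through Horn rules. A *grid program* is a finite set of rules
$$a(p+\delta)\wedge b(p+\delta')\to c(p+\delta''),$$
where $a,b,c$ are predicates and $\delta,\delta',\delta''\in\mathbb Z^2$. One predicate $a_*$ is distinguished. Given $k$ and a set of *facts* $a(z)$ with $z\in A_k$, an atom is *derivable* if it follows from the facts by rule instances with $p\in A_k$.

The diagram of the program has a place for each predicate and a hub for each rule. The hub of the rule above has five legs:

| Leg | $e_1$ | $e_2$ | $e_3$ | $e_4$ | $e_5$ |
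|---|---|---|---|---|---|
| Place | $a$ | $a$ | $b$ | $b$ | $c$ |
| $\alpha_e(p)$ | $p+\delta$ | $p+\delta$ | $p+\delta'$ | $p+\delta'$ | $p+\delta''$ |
| $\chi_e(\theta)$ | $\theta_1$ | $\theta_2$ | $\theta_3$ | $\theta_4$ | $\theta_1\theta_2\theta_3\theta_4$ |

Take $\beta$ large enough for all the offsets, and use the finite seed. For each fact $a(z)$, give each of the two points $(z,\pm1)\in W_a$ its own point label.

**Proposition 7.2.** *In this model, $x^+\equiv x^-$ if and only if $a_*(0,0)$ is not derivable.*

The idea is that an atom $a(z)$ is derivable exactly when the logic can separate the two points $(z,\pm1)\in W_a$. If it separates them for both premises of a rule, it can read all four signs, and hence their product. Nothing flows from the conclusion back to a premise, because flipping both signs of that premise leaves the product unchanged. Lemma 5.3 ensures that nothing flows through the tower either.

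## 8. Conclusions and Future Work

When space is given by polynomial inequalities, SLCS model checking is EXPSPACE-complete and bisimilarity is 2EXPTIME-complete. For bisimilarity, the plain method of triangulating and then minimising is optimal in the worst case, up to the constant in the top exponent. The cost comes from closure acting on curved sets, since it drops by an exponential when either is removed. This suggests $\mathrm{SLCS}_\eta$ as the logic of choice for curved spaces of high dimension.

Our lower bounds need the dimension to grow. In any fixed dimension, Fact 2.1 puts both problems in polynomial time. We have not determined the best constant in the top exponent. We also leave open the exact complexity of the fragment without $\gamma$, and that of spatio-temporal extensions in which the model moves.

## References

- [Bas14] S. Basu. Algorithms in real algebraic geometry: a survey. arXiv:1409.1534.
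- [BBC+24a] N. Bezhanishvili, L. Bussi, V. Ciancia, D. Fernández-Duque, D. Gabelaia. Logics of polyhedral reachability. *Advances in Modal Logic*, 2024.
- [BBC+24b] N. Bezhanishvili, L. Bussi, V. Ciancia, D. Gabelaia, M. Jibladze, D. Latella, M. Massink, E. de Vink. Weak simplicial bisimilarity and minimisation for polyhedral model checking. arXiv:2411.11428.
- [BBC+26] N. Bezhanishvili, L. Bussi, V. Ciancia, D. Fernández-Duque, D. Gabelaia. Dynamic polyhedral logic. arXiv:2608.25691.
- [BCG+22] N. Bezhanishvili, V. Ciancia, D. Gabelaia, G. Grilletti, D. Latella, M. Massink. Geometric model checking of continuous space. *Log. Methods Comput. Sci.* 18(4), 2022.
- [BCR98] J. Bochnak, M. Coste, M.-F. Roy. *Real Algebraic Geometry*. Springer, 1998.
- [BGLS03] M. Benedikt, M. Grohe, L. Libkin, L. Segoufin. Reachability and connectivity queries in constraint databases. *J. Comput. Syst. Sci.* 66, 2003.
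- [BGS92] J. Balcázar, J. Gabarró, M. Sántha. Deciding bisimilarity is P-complete. *Formal Aspects Comput.* 4, 1992.
- [BKR86] M. Ben-Or, D. Kozen, J. Reif. The complexity of elementary algebra and geometry. *J. Comput. Syst. Sci.* 32, 1986.
- [Bor77] A. Borodin. On relating time and space to size and depth. *SIAM J. Comput.* 6, 1977.
- [BPR06] S. Basu, R. Pollack, M.-F. Roy. *Algorithms in Real Algebraic Geometry*, 2nd ed. Springer, 2006.
- [Can88] J. Canny. Some algebraic and geometric computations in PSPACE. *STOC*, 1988.
- [CFI92] J.-Y. Cai, M. Fürer, N. Immerman. An optimal lower bound on the number of variables for graph identification. *Combinatorica* 12, 1992.
- [CLLM16] V. Ciancia, D. Latella, M. Loreti, M. Massink. Model checking spatial logics for closure spaces. *Log. Methods Comput. Sci.* 12(4), 2016.
- [Col75] G. Collins. Quantifier elimination for real closed fields by cylindrical algebraic decomposition. *LNCS* 33, 1975.
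- [DH88] J. Davenport, J. Heintz. Real quantifier elimination is doubly exponential. *J. Symbolic Comput.* 5, 1988.
- [FR74] M. Fischer, M. Rabin. Super-exponential complexity of Presburger arithmetic. *SIAM–AMS Proc.* 7, 1974.
- [GF26] A. Gagarin, D. Fernández-Duque. Topological logics of path-reachability. arXiv:2606.31874.
- [Gro99] M. Grohe. Equivalence in finite-variable logics is complete for polynomial time. *Combinatorica* 19, 1999.
- [GV90] J. F. Groote, F. Vaandrager. An efficient algorithm for branching bisimulation and stuttering equivalence. *ICALP*, 1990.
- [HRS94] J. Heintz, M.-F. Roy, P. Solernó. Description of the connected components of a semialgebraic set in single exponential time. *Discrete Comput. Geom.* 11, 1994.
- [LS00] F. Laroussinie, P. Schnoebelen. The state explosion problem from trace to bisimulation equivalence. *FoSSaCS*, 2000.
- [Rei79] J. Reif. Complexity of the mover's problem and generalizations. *FOCS*, 1979.
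- [Ren92] J. Renegar. On the computational complexity and geometry of the first-order theory of the reals, I–III. *J. Symbolic Comput.* 13, 1992.
- [SS83] J. Schwartz, M. Sharir. On the "piano movers" problem II. *Adv. Appl. Math.* 4, 1983.

## Appendix A. Additional Lemmas and Proofs

### Proof of Lemma 3.3

We argue by induction on formulas. Only $\gamma$ needs attention.

Suppose that $\pi$ witnesses $\gamma(\phi,\psi)$. Then $\pi((0,1))$ lies in one component $C$ of $[\![\phi]\!]$, and $\overline C$ contains both ends of $\pi$. Conversely, let $C$ be a component of $[\![\phi]\!]$, let $x\in\overline C$ and let $y\in\overline C\cap[\![\psi]\!]$. Curve selection and path-connectedness give a path from $x$ to $y$ whose inner points lie in $C$.

As there are finitely many components, the first identity follows, and the set is semi-algebraic. The second identity follows because components are closed in $[\![\phi]\!]$. ∎

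### Proof of Lemma 3.6

Call two blocks *adjacent* if one meets the closure of the other. Note that $\eta(B\cup B',B')$ is the union of the components of $B\cup B'$ that meet $B'$.

(1) Let $S$ and $T$ be unions of blocks. Let $U\subseteq S$ be the least union of blocks that contains every block of $S$ whose closure meets $T$, and is closed under adjacency within $S$. We show that $U=\eta(S,T)$.

The set $U$ is open and closed in $S$. If the closure of a component $E$ of $S$ meets $T$, then so does the closure of $E\cap B$ for some block $B\subseteq S$. Then $B\subseteq U$, and hence $E\subseteq U$. So $\eta(S,T)\subseteq U$.

For the converse, we follow the generation of $U$. Let $B\subseteq S$ be a block.

- Suppose that $\overline B$ meets a block $B'\subseteq T$. Then $\eta(B,B')$ is non-empty, so it equals $B$. Thus $B\subseteq\eta(S,T)$.
- Suppose that $B$ is adjacent to a block $B'\subseteq\eta(S,T)$. Some component of $B\cup B'$ meets both blocks. So $\eta(B\cup B',B')$ meets $B$, and therefore contains it. Every point of $B$ is thus connected to $B'$ within $S$, and $B\subseteq\eta(S,T)$.

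The claim now follows by induction on formulas.

(2) This follows from (1) and Lemma 3.3.

(3) By (F), closures of blocks are unions of blocks. By (C), the set $\eta(B,B')$ is empty or equal to $B$. If $B$ and $B'$ are not adjacent, then $\eta(B\cup B',B')=B'$. If $B$ meets $\overline{B'}$, then by (F) every point of $B$ lies in the closure of a component of $B'$. If $B'$ meets $\overline B$, then by (C) it meets the closure of every component of $B$. In both of these cases $\eta(B\cup B',B')=B\cup B'$. ∎

### Proof of Lemma 3.7

The base is closed, so the closure of a base block is unchanged. The components of $B\times J_i$ are the sets $C\times J_i$, where $C$ is a component of $B$. By (1), a block that meets $\overline{B\times J_i}$ lies in the same cylinder or in the base. In the first case, (F) and (C) follow from the stability of $\mathcal P_i$. In the second, they follow from the compatibility of an attaching map. ∎

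### Proofs of Theorem 4.1 and Proposition 4.2

A *cell structure* on a model is a partition into connected *cells* such that every label is a union of cells. It is *regular* if the closure of each cell is a union of cells. Its *graph* records the labels of each cell, and has an edge $C\to C'$ whenever $\overline C$ meets $C'$.

**Lemma A.1.** *Given access to the graph of a cell structure with $m$ cells, one can evaluate an $\mathrm{SLCS}_\eta$ formula at a cell in space polynomial in $\log m$ and the size of the formula. One can compute $\mathrm{SLCS}_\eta$ equivalence in time polynomial in the size of the graph. If the structure is regular, the same holds for SLCS.*

*Proof.* The components of a union of cells correspond to the components of the induced subgraph, with directions ignored. So $\eta$ takes unions of cells to unions of cells, and is computed by graph search. In the regular case, closure is computed by following one edge. Recursion on the formula and Savitch's theorem give the space bound.

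For equivalence, start with the partition by labels. While some set $\eta(B,B')$ or $\eta(B\cup B',B')$ is not a union of blocks, split the blocks along it. For SLCS, also split along the sets $\overline B$. Every block remains a definable union of cells, so there are fewer than $m$ rounds. By Lemma 3.6, the final blocks are the equivalence classes. ∎

*Bisimilarity in Theorem 4.1.* Apply Fact 2.1 to the labels and the two given points. The open simplexes form a regular cell structure, and Lemma A.1 applies.

*Model checking in Theorem 4.1.* Treat the $h$ subformulas in order. Each stage reads the descriptions found so far, of total length $L_i$, and appends a description for the next subformula. For $\gamma(\phi,\psi)$, it lists the components of $[\![\phi]\!]$, computes their closures, and outputs the union of the closures that meet $[\![\psi]\!]$. The other cases are simpler.

By Fact 2.2, a stage uses work space $(n\log L_i)^{O(1)}$, and $L_{i+1}\le L_i^{n^d}$ for a constant $d$. Hence $\log L_h\le n^{dh}\log L$, which is singly exponential in the input length. Compose the stages by recomputing their input symbols on demand. The total space is then singly exponential. A final emptiness test decides whether the given point belongs to the last set.

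*Proposition 4.2.* In a linear model, take as cells the non-empty sign conditions, contained in $P$, of the given polynomials. They are convex. The closure of a cell is obtained by making its strict inequalities weak, so the structure is regular. A cell is named by its sign vector, and the graph is computed by linear programming.

For $\mathrm{SLCS}_\eta$, take as cells the components of the sets on which each label has a prescribed truth value. A cell is named by these truth values and the index of the component, which takes polynomially many bits. By Fact 2.2, the graph and the cell of a given rational point are computable in polynomial space.

In both cases the graph has singly exponential size, and Lemma A.1 gives the bounds. ∎

### Proof of Lemma 5.2

Off its base, each new model is an open subspace of the form $X\times T$, where $X$ is the previous model. Closure commutes with taking the product with $T$. So a formula without $\gamma$ in the labels of $X$ holds at $(x,t)$ exactly when it holds at $x$.

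Let $\mu_0=\mathsf{seed}$, and suppose that $\mu_j$ defines $M_j$. By (1), the formula
$$\mu_j^+=\neg\mathsf{cyl}_j\wedge\Diamond(\mathsf{cyl}_j\wedge\mu_j)$$
defines $\rho_j(M_j)=D_j$ in the base of $X_j^+$. Write $\mathsf{side}_j$ for $\mathsf{left}_j\vee\mathsf{right}_j$. By (1) again, the formula
$$\mu_{j+1}=\neg\mathsf{side}_j\wedge\Diamond(\mathsf{left}_j\wedge\mu_j^+)\wedge\Diamond(\mathsf{right}_j\wedge\mu_j^+)$$
defines $(D_j\times O_j)\cap(O_j\times D_j)=M_{j+1}$.

Now suppose that $D_j$ is the closure of its interior. Put $\psi=\Diamond(\mathsf{side}_j\wedge\neg\mathsf{cyl}_j\wedge\neg\mu_j^+)$. In the base of $X_{j+1}$, this formula defines
$$\big(\overline{O_j\setminus D_j}\times O_j\big)\cup\big(O_j\times\overline{O_j\setminus D_j}\big).$$
The complement of this set in the base is $\operatorname{int}D_j\times\operatorname{int}D_j$. So we may instead take $\mu_{j+1}=\Diamond(\neg\mathsf{side}_j\wedge\neg\psi)$, which contains $\mu_j$ only once. ∎

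### Proof of Lemma 5.3

Write $[p]=\{p\}\times\Theta$ and $\Omega_j=O_j\setminus G_j$. The set $\Omega_j$ is connected and dense in $O_j$. So $\Omega_j$ and the sets $[p]$, for $p\in A_j$, form a stable partition $\mathcal O_j$ of $O_j$.

Consider a model with a continuous map $\rho$ to $O_j$. Call a partition of it *admissible* if it is stable, every label is a union of blocks, and each block $B$ is of one of two kinds:

- *thin*: $\rho(B)=[p]$ for some $p\in A_j$;
- *wide*: $\rho(\overline C)=O_j$ for every component $C$ of $B$.

If $B$ is thin, then $\rho(\overline B)=[p]$, and each component of $B$ maps to a point of $[p]$. It follows that $\rho$ is compatible with any admissible partition and $\mathcal O_j$. Moreover, $\rho(\overline C)$ meets $G_j$ for every component $C$ of every block.

The partition $\mathcal O_0$ is admissible for $X_0$. Suppose that $X_j$ has an admissible partition.

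*The model $X_j^+$.* Take the blocks $B\times(0,1]$ together with $\mathcal O_j$. This partition is stable by Lemma 3.7. Each $B\times(0,1]$ is of the same kind as $B$, so the partition is admissible.

*The model $X_{j+1}$.* Partition $X_j^+\times O_j$ into the sets $B\times O_j$, where $B$ is a block of $X_j^+$. Partition the base by $\mathcal O_j\times\mathcal O_j$. Both attaching maps are compatible with these partitions, because $\rho_j^+$ is compatible with the partition of $X_j^+$ and $\mathcal O_j$. So Lemma 3.7 gives a stable partition of $X_{j+1}$, in which the labels are unions of blocks.

The block $[p]\times[p']$ is thin, with image $[p+N_jp']$. Let $C$ be a component of any block not of this form. Then
$$\overline C\cap(O_j\times O_j)\text{ is }S\times O_j\text{ or }O_j\times S,\text{ for some set }S\text{ that meets }G_j.\tag{3}$$
For cylinder blocks this follows from (1). For base blocks it holds because $\Omega_j$ is connected and dense. By (2) and (3), all these blocks are wide. So the partition is admissible.

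*Subdividing the thin blocks.* Take $j=k-1$. The thin blocks of $X_k$ are the sets $[p]\times[p']$. They partition $M_k$, and there is exactly one over each point of $A_k$. Subdivide each of them as in the statement of the lemma.

The pieces are finite, hence closed. So it remains to check (F) and (C) when a piece $Q$ of $T=[p]\times[p']$ meets the closure of a wide block $B$. Before the subdivision, (F) gave $T\subseteq\overline B$, so $Q\subseteq\overline B$.

Let $C$ be a component of $B$. Before the subdivision, (C) gave a point $(g,g')\in T\cap\overline C$. By (3), $\overline C$ contains $\{g\}\times[p']$ or $[p]\times\{g'\}$. Since $\Theta$ is a group, $\rho_k$ maps each of these two subsets of $T$ onto $[p+N_jp']$. Hence $\overline C$ meets every piece of $T$, and in particular $Q$. ∎

### Proof of Lemma 5.5

*Coordinates.* List $X_0,X_0^+,X_1,\dots,X_k$ as $Y_0,\dots,Y_{2k}$. The space $Y_0$ is a box, which we regard as its own base. Suppose that $Y_i$ has been embedded in a Euclidean space.

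A cylinder point of $Y_{i+1}$ has a coordinate $x\in Y_i$ and a height $t\in(0,1]$, and it lies over a base point $y$. Send it to $(tx,t,y)$, or to $(-tx,-t,y)$ if it belongs to a right cylinder. Send a base point $y$ to $(0,0,y)$. This map is continuous and injective on a compact space, so it is an embedding. The maps $\rho_j$ and $\rho_j^+$ depend only on the last group $y$ of coordinates.

To embed $Z$, take a unit vector $\mathbf 1_v$ for each place, hub and leg $v$. Send the point $(x,t)$ of the leg $e$ to
$$\big(tx,\ t,\ (1-t)f_e(\rho_k(x)),\ t\mathbf 1_{r(e)}+(1-t)\mathbf 1_{a(e)}+t(1-t)\mathbf 1_e\big),$$
and send $\xi\in W_a$ to $(0,0,\xi,\mathbf 1_a)$. This is again an embedding.

*Local conditions.* A point of $Z$ now has the form $z=(y_0,s_0,\dots,y_{2k},s_{2k},\xi,\nu)$. Here $s_i$ is the product of the later signed heights, and $y_i$ is a base point of $Y_i$ multiplied by $s_i$. Unwinding the definition shows that $Z$ is the set of tuples that satisfy the following conditions.

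1. For $i\le2k$: if $s_i=0$ then $y_i=0$, and otherwise $y_i/s_i$ lies in the base of $Y_i$.
2. For $i<2k$: $|s_i|\le|s_{i+1}|$.
3. For $i=2j<2k$ with $s_i\neq0$: $s_is_{i+1}>0$ and $y_{i+1}/s_{i+1}=\rho_j(y_i/s_i)$.
4. For odd $i$ with $s_i\ne0$: $y_i/s_i$ equals the first half of $y_{i+1}/s_{i+1}$ if $s_is_{i+1}>0$, and the second half otherwise.
5. Either $s_{2k}=0$, $\xi\in W$ and $\nu=\mathbf 1_a$ for some place $a$; or $t=s_{2k}\in(0,1]$, and $\xi,\nu$ have the values displayed above for some leg, with $\rho_k(x)=\rho_k(y_{2k}/t)$.

The labels have similar forms:

- $\mathsf{cyl}_j$ is $s_{2j}\ne0$;
- $\mathsf{left}_j$ and $\mathsf{right}_j$ are $s_{2j+1}s_{2j+2}>0$ and $s_{2j+1}s_{2j+2}<0$;
- $\mathsf{seed}$ says that $s_0\ne0$ and $y_0/s_0\in D_0$;
- places, hubs and legs are conditions on $\nu$, and point labels are linear equations in $\xi$ and $\nu$.

Apart from the point labels, these are $O(k)$ instances of finitely many first-order formulas that do not depend on $k$. Each involves a bounded number of coordinates and of the constants $N_j,R_j,R$.

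*Removing the large constants.* The constants are determined by the equations
$$N_0=2,\quad N_{j+1}=N_j^2,\quad R=\beta(N_k+1),\quad R_k=R+\beta,\quad R_j=R_{j+1}+N_k.$$
Add coordinates $\omega_\pm=\|z-x^\pm\|^2$ and $\omega=\omega_+\omega_-$. For each constant $c$, add a coordinate $\hat c=\omega c$. This replaces $Z$ by the graph of a continuous map on $Z$.

The new set is described by the three equations for $\omega_\pm$ and $\omega$, together with the following alternative. Either $\omega=0$ and every $\hat c$ is $0$; or $\omega\neq0$, and conditions 1–5 and the equations for the constants hold with $\hat c/\omega$ in place of $c$. The only label that uses a constant is the thick seed, and $\omega\ne0$ on it. The points $x^\pm$ now have bounded integer coordinates.

*Reducing the degree.* By Tarski–Seidenberg, each of the finitely many first-order formulas has a fixed quantifier-free equivalent. So each of the $O(k)$ instances involves a bounded number of monomials, of bounded degree. Add a coordinate for every divisor of degree at least 2 of these monomials. Each new coordinate is defined by a quadratic equation, as the product of two earlier ones.

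All the conditions are now at most quadratic. The dimension is $O(k)$, and $x^\pm$ still have bounded integer coordinates. The whole description is computable in polynomial time. ∎

### Proof of Theorem 6.1

Membership is Theorem 4.1. For hardness, fix a deterministic machine with one two-way tape, alphabet $\{0,\dots,b-1\}$ and blank $0$. On input $w$, it uses at most $s$ cells, including those of the input. It accepts by erasing the tape and entering a state $q_*$ that has no instructions and is not the initial state $q_0$.

Write a configuration as $(q,u,v)$. The integers $u$ and $v$ encode in base $b$ the tape to the left of the head and the rest of the tape, with the cell nearest the head least significant. The initial configuration is $(q_0,0,v_w)$.

*The diagram.* The places are the states, with $a_*=q_*$. We take $\beta=b^2$, and $\chi_e=\theta_1$ for every leg. Consider an instruction that reads $\sigma$ in state $q$, writes $\sigma'$ and enters $q'$.

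- If it moves right, it gives one hub. Its legs go to $q$ and $q'$, with maps $(p_1,\ bp_2+\sigma)$ and $(bp_1+\sigma',\ p_2)$.
- If it moves left, it gives one hub for each symbol $\tau$. Its legs go to $q$ and $q'$, with maps $(bp_1+\tau,\ bp_2+\sigma)$ and $(p_1,\ b^2p_2+b\sigma'+\tau)$.

Choose $k=\log_2 s+O(1)$ with $N\ge b^s$. Let $\Gamma$ be the undirected graph on configurations that has an edge $(r,p)$ for each hub $r$ and each $p\in A_k$. This edge joins the two configurations obtained by applying the legs of $r$ to $p$.

Every edge of $\Gamma$ is a step of the machine, and every step of the run on $w$ is an edge. Since the machine is deterministic and $(q_*,0,0)$ has no successor, one end of an edge leads to $(q_*,0,0)$ exactly when the other does. So $w$ is accepted if and only if $\Gamma$ connects $(q_0,0,v_w)$ to $(q_*,0,0)$.

*The model.* Use the thick seed, and a point label $\mathsf{start}$ at $((0,v_w),1)\in W_{q_0}$. Since $(1+N_j)(N_j-1)=N_{j+1}-1$, induction gives
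$$D_j=(A_j+[-\varepsilon_j,\varepsilon_j]^2)\times[-1,1]^4,\qquad\varepsilon_j=(N_j-1)\varepsilon<\frac1{2\beta}.$$
So Lemma 5.2 provides a formula $\mu_k$ with $O(k)$ symbols. Also, $M_k$ is a disjoint union of boxes $M_{k,p}$, for $p\in A_k$, with $\rho_k(M_{k,p})=(p+[-\varepsilon_k,\varepsilon_k]^2)\times[-1,1]^4$.

Let $\mathsf{out}$ be the conjunction of the negated place labels. It defines an open set of the form $X_k\times T$, on which the labels of $X_k$ are lifted. Hence $\Diamond(\mathsf{out}\wedge\mu_k)$ defines the union of the sets $K_{r,p}$, where $K_{r,p}$ is the closure of the copies of $M_{k,p}$ in the hub $r$ and its two open legs.

These sets are compact and connected, and they are pairwise disjoint outside the places. By (1), $K_{r,p}$ meets the places in two boxes, centred at the ends of the edge $(r,p)$. The boxes have half-width less than $1/2$ in both plane directions, and they are full in the third direction. So two distinct sets $K_{r,p}$ meet exactly when their edges share a vertex. Likewise, $x^+$ or the $\mathsf{start}$ point lies in $K_{r,p}$ exactly when the corresponding configuration is an end of $(r,p)$.

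By Lemma 3.3, the point $x^+$ therefore satisfies
$$\gamma\big(\Diamond(\mathsf{out}\wedge\mu_k),\ \mathsf{start}\big)$$
if and only if $w$ is accepted. For $s=2^{|w|^{O(1)}}$, Lemma 5.5 makes this a polynomial-time reduction.

*The space bound.* By the space hierarchy theorem, some language is decidable in space $2^{2m}$ but not in space $O(2^m)$, where $m=|w|$. For this language the reduction has $m\le n\le Cm$, for a constant $C$ and all large $m$. So $c=1/C$ is as required. ∎

### Proof of Proposition 7.2

*Derivable atoms are separated.* We show by induction on derivations that, if $a(z)$ is derivable, then each of the two points $(z,\pm1)\in W_a$ is definable as a singleton. For facts, this is given by the point labels.

For a leg $e$, the formula $e\wedge\mu_k$ defines $M_k\times(0,1)$. Its components are open segments. The segment over $m\in M_k$ has one end at the point $m$ of the hub $r(e)$, and the other at $f_e(\rho_k(m))\in W_{a(e)}$. Lemma 3.3 therefore gives two constructions.

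- If $\psi$ defines a subset $S$ of $W_{a(e)}$, then $r(e)\wedge\gamma(e\wedge\mu_k,\psi)$ defines the set of points of $M_k$ in the hub that $f_e\circ\rho_k$ maps into $S$.
- If $\psi$ defines a subset $S$ of $M_k$ in the hub $r(e)$, then $a(e)\wedge\gamma(e\wedge\mu_k,\psi)$ defines $f_e(\rho_k(S))$.

Consider a rule instance at $p\in A_k$ whose premises satisfy the claim, and let $\theta\in\Theta$. Apply the first construction to the legs $e_1,\dots,e_4$, and intersect the results. This defines the non-empty set $M_k\cap\rho_k^{-1}(p,\theta)$ in the hub. The second construction, applied to $e_5$, then defines the single point $(p+\delta'',\theta_1\theta_2\theta_3\theta_4)$ of $W_c$. Both signs arise as $\theta$ varies, which completes the induction.

In particular, if $a_*(0,0)$ is derivable, then $x^+\not\equiv x^-$.

*Underivable atoms are not separated.* For each place $a$ and each integer point $z\in[-R,R]^2$, define a subgroup of $\{\pm1\}$ by
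$$H_{a,z}=\begin{cases}\{1\}&\text{if }a(z)\text{ is derivable},\\ \{\pm1\}&\text{otherwise.}\end{cases}$$
Partition $W_a$ into the sets $\{z\}\times E$, where $E$ is a coset of $H_{a,z}$, and one further block containing all remaining points. The last block is connected and dense, so the partition is stable.

For a hub $r$ and $p\in A_k$, define a subgroup of $\Theta$ by
$$H_{r,p}=\{\theta\in\Theta:\ \chi_e(\theta)\in H_{a(e),\alpha_e(p)}\text{ for all five legs }e\text{ of }r\}.$$
We claim that
$$\chi_e(H_{r,p})=H_{a(e),\alpha_e(p)}\quad\text{for every leg }e\text{ of }r.\tag{4}$$
The inclusion from left to right holds by definition. So we need only show that $-1$ is attained when the atom at the end of $e$ is underivable.

- If the first premise is underivable, then $(-1,-1,1,1)\in H_{r,p}$. This settles $e_1$ and $e_2$.
- If the second premise is underivable, then $(1,1,-1,-1)\in H_{r,p}$. This settles $e_3$ and $e_4$.
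- If the conclusion is underivable, then so is one of the premises. Hence $H_{r,p}$ contains $(-1,1,1,1)$ or $(1,1,-1,1)$. This settles $e_5$.

Let $\mathcal P_r$ be the partition of $X_k$ given by Lemma 5.3 when each $\Pi_p$ consists of the cosets of $H_{r,p}$. Use $\mathcal P_r$ on the hub $r$ and on all its legs.

We check that the attaching maps are compatible. For the identity, this is the stability of $\mathcal P_r$. The map $f_e\circ\rho_k$ sends the closure of every component of a wide block onto $W_{a(e)}$, because $f_e$ is onto. By (4), it sends each finite block of $\mathcal P_r$ onto exactly one block of $W_{a(e)}$. So (F) and (C) hold for both kinds of block.

Lemma 3.7 now gives a stable partition of $Z$. Every label is a union of blocks. For the point labels, this holds because facts are derivable. If $a_*(0,0)$ is underivable, then $x^+$ and $x^-$ lie in one block, and Lemma 3.6 gives $x^+\equiv x^-$. ∎

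### Proof of Theorem 7.1

Membership is Theorem 4.1. For hardness, fix a deterministic one-tape machine that halts on input $w$ within $T\ge|w|$ steps.

Consider its space–time diagram on $\mathbb N^2$, with position as the first coordinate and time as the second. The symbols of the diagram record the tape content and, at the head, the state. A halted configuration is repeated forever. Column $0$ contains an end marker $\#$. Every other entry above row $0$ is a fixed function $\Delta$ of the three nearest entries in the row below. Row $0$ contains the initial configuration in positions $0,\dots,|w|+1$, with the head at position $1$, and is blank thereafter.

The grid program has a predicate for each symbol, a predicate $[ab]$ for each pair of symbols, and predicates $\mathsf{tail}$ and $a_*$. A rule with one premise is written by repeating that premise. The rules are the following, for all symbols $a,b,c$ and all accepting symbols $g$:
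$$\begin{gathered}
\#(p)\to\#(p+(0,1)),\qquad \mathsf{tail}(p)\to\mathsf{tail}(p+(1,0)),\qquad \mathsf{tail}(p)\to\mathsf{blank}(p),\\
a(p)\wedge b(p+(1,0))\to[ab](p),\qquad [ab](p)\wedge c(p+(2,0))\to\Delta(a,b,c)(p+(1,1)),\\
g(p)\to a_*(p),\qquad a_*(p+(1,0))\to a_*(p),\qquad a_*(p+(0,1))\to a_*(p).
\end{gathered}$$
The facts are the entries of row $0$ in positions $0,\dots,|w|+1$, together with $\mathsf{tail}(|w|+2,0)$. The program depends only on the machine. Choose $k=\log_2\log_2T+O(1)$ with $N>2T+2$.

By induction on derivations, every derivable symbol atom is a true entry of the space–time diagram. So $a_*(0,0)$ is derivable only if $w$ is accepted.

Conversely, by induction on $t$, the entry at $(i,t)$ is derivable whenever $i+t<N$. If $w$ is accepted, an accepting symbol occurs at some $(i,T)$ with $i\le T+1$. It is therefore derivable, and the last three rules yield $a_*(0,0)$.

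By Proposition 7.2, $x^+\equiv x^-$ if and only if $w$ is rejected. For $T=2^{2^{|w|^{O(1)}}}$, Lemma 5.5 makes this a polynomial-time reduction. Since 2EXPTIME is closed under complement, bisimilarity is 2EXPTIME-hard.

Finally, by the time hierarchy theorem, some language is decidable in time $2^{2^{m+1}}$ but not in time $O(2^{2^m})$, where $m=|w|$. A one-tape machine decides it in time $O(2^{2^{m+2}})$, so we may take $k=m+O(1)$. The resulting instances have length polynomial in $m$. Their dimension satisfies $m\le n\le Cm$, for a constant $C$ and all large $m$. With $c=1/C$, an algorithm for bisimilarity running in time $O(2^{2^{cn}})$ would decide the language in time $O(2^{2^m})$, a contradiction. ∎
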